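\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ve}{\vec e}
\newcommand{\vg}{\vec g}
\newcommand{\G}{\mathcal G}
\newcommand{\Res}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\xc}{x^{\mathrm c}}
\newcommand{\Bc}{B^{\mathrm c}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[The critical walk expansion in infinite volume]
{The walk expansion of the critical inverse Kac-Ward operator in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lis expressed the inverse Kac-Ward operator, and with it the fermionic observable of the Ising model, as a sum over non-backtracking walks on isoradial graphs with bounded angles. At the critical point his result is limited to finite graphs. We prove that the expansion converges at criticality in infinite volume. We also replace the angle condition by a bound on the number $V(R)$ of vertices within distance $R$ of the origin. On the full graph it suffices that $\log V(R)=O(R^\nu)$ for some $\nu<1$. If $\nu<1/2$, the expansion converges on every subgraph and for all weights not exceeding the critical ones. The exponent $1$ is optimal: there is an isoradial graph with $\log V(R)=O(R\log^4R)$ on which the critical expansion diverges.
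\end{abstract}

\maketitle

\section*{Introduction}
Smirnov's fermionic observable \cite{Smir} underlies the proofs of conformal invariance for the critical Ising model on the square lattice and on isoradial graphs~\cite{CS}. The determinant of Kac and Ward \cite{KW} is much older, and its expansions in signed loops and walks were studied in \cite{KLM,Helm}. The two objects were connected by Lis~\cite{Lis}, who identified the inverse Kac-Ward operator of a finite planar graph with a fermionic generating function. On isoradial graphs whose rhombi are uniformly non-degenerate, he showed that this inverse is a sum over non-backtracking walks, grouped by length. His theorem covers all subgraphs above the critical temperature and finite subgraphs at the critical temperature. In both cases the transition matrix has spectral radius less than one. He also showed that the critical operator of the full graph has no bounded inverse, so no such argument can work there.

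The algebraic part of this picture was extended to surface graphs by Cimasoni~\cite{Cim}, and to multi-point observables by Chelkak, Cimasoni and Kassel \cite{CCK}. The norm bound of \cite{LisNorm}, on which the walk expansion rests, was later applied to circle patterns \cite{LisCircle}. Critical full-plane correlations are known through the contour integrals of Boutillier and de Tili\`ere \cite{BdT}. As far as we know, the convergence of the critical walk expansion in infinite volume has remained open.

In this paper we prove that convergence, and we find the growth exponent of the graph at which it breaks down. Under the hypotheses of \cite{Lis}, the expansion converges on every subgraph, finite or infinite, up to and including the critical point. Its sum is the limit of the finite-volume fermionic generating functions. Much less than bounded angles is needed, but an example shows that some hypothesis is necessary.

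The convergence proof uses Smirnov's primitive $H$ of the square of the observable~\cite{Smir}. The sub- and superharmonicity of $H$ at criticality are due to Chelkak and Smirnov \cite{CS}. Its extension to the centers of the rhombi and its maximum principle appear in \cite{Chelkak}. We derive the versions that we need directly from the Kac-Ward equation, with constants independent of the angles and of the weights.

There are three sections. Section~\ref{sec:general} defines the fermionic generating function in infinite volume and gives a convergence criterion for power series of contractions. Section~\ref{sec:iso} states the results for isoradial graphs, and Section~\ref{sec:proofs} proves them.

We close with a comparison. The random walk expansion of the inverse massless Laplacian diverges in the plane, by recurrence. The Kac-Ward expansion survives at criticality because of cancellations, and it can fail only on graphs with very dense patches of vertices. A condition excluding exponentially thin faces also occurs in the regularity theory of s-holomorphic functions \cite{CLR,Chelkak}. We do not use that theory, and our example concerns only the walk expansion.

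\section{The Kac-Ward operator and the fermionic generating function}\label{sec:general}
Let $\G$ be a graph drawn in $\mathbb C$ with straight, non-crossing edges, only finitely many of which meet any bounded set. A directed edge is written $\ve$, its reversal $-\ve$, and the underlying edge $e$. The edges directed away from a vertex $v$ form the set $\Out(v)$. We fix weights $x_e\in[0,1)$. A subgraph is obtained by setting some of the weights to zero.

\subsection{The Kac-Ward operator and weighted walks}
If $\vg\ne-\ve$ starts where $\ve$ ends, let $\angle(\ve,\vg)\in(-\pi,\pi)$ be the turning angle and put $W_{\ve,\vg}=e^{\frac i2\angle(\ve,\vg)}$. All other entries of $W$ are zero. Regarding $x$ as a diagonal matrix, define
\[
\Lambda=xW,\qquad T=\Id-\Lambda,\qquad B=\sqrt x\,W\sqrt x .
\]
Here $T$ is the \emph{Kac-Ward operator}. Let $\mathcal W_n(\ve,\vg)$ be the set of non-backtracking walks $\omega=(\ve_0,\dots,\ve_n)$ from $\ve_0=\ve$ to $\ve_n=\vg$. Such a walk has weight $w(\omega)=e^{\frac i2\alpha(\omega)}x_{e_0}\cdots x_{e_{n-1}}$, where $\alpha(\omega)$ is its total turning angle. If $x_e,x_g>0$, then
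\begin{equation}\label{eq:powers}
\sum_{\omega\in\mathcal W_n(\ve,\vg)}w(\omega)=\Lambda^n_{\ve,\vg}=\sqrt{x_e/x_g}\;B^n_{\ve,\vg}.
\end{equation}
Note also that $(B^*)_{\ve,\vg}=B_{-\ve,-\vg}$.

\subsection{The fermionic generating function}
Suppose first that $x$ has finite support, and let $Z=\sum_{\mathcal H}\prod_{h\in\mathcal H}x_h$, summed over even subgraphs. For $e\neq g$, let $u$ be the head of $\ve$ and $v$ the tail of $\vg$, and put
\[
F_{\ve,\vg}=\frac{x_e}{Z}\sum_{\mathcal H}e^{-\frac i2\alpha(\omega_{\mathcal H})}\prod_{h\in\mathcal H}x_h .
\]
This sum runs over the subgraphs of $\G\setminus\{e,g\}$ whose set of odd vertices is $\{u\}\triangle\{v\}$, and $\omega_{\mathcal H}$ is the leftmost path from $\ve$ to $\vg$ through $\mathcal H$. Put also $F_{\ve,-\ve}=0$ and $F_{\ve,\ve}=Z|_{x_e=0}/Z$.

\begin{theorem}[{Lis \cite[Theorem 1.4 and Corollary 1.5]{Lis}}]\label{thm:Lis}
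If $x$ has finite support, then $T$ is invertible and $T^{-1}=\overline F$.
\end{theorem}

We also use the following fact from the proof of that theorem. Fix a polygonal path that joins the midpoints of $g$ and $e$ and avoids the vertices. Then $e^{-\frac i2\alpha(\omega_{\mathcal H})}$ is a constant of modulus one times $(-1)^{\#}$, where $\#$ is the number of crossings of this path with $\mathcal H$.

\begin{lemma}\label{lem:limit}
The function $x\mapsto F(x)$ extends to all weight systems in such a way that $F(x^{(k)})\to F(x)$ entrywise whenever $x^{(k)}$ increases pointwise to $x$. Moreover, $|F_{\ve,\ve}|\le1$, and $|F_{\ve,\vg}|\le x_e$ for $\ve\ne\vg$.
\end{lemma}
\begin{proof}
For $x$ of finite support, let $\langle\cdot\rangle$ be the Ising measure with density proportional to $\prod_h(1+x_h\sigma_h)$, where $\sigma_h$ is the product of the spins at the ends of $h$. The high-temperature expansion gives $F_{\ve,\ve}=\langle(1+x_e\sigma_e)^{-1}\rangle$. For $e\ne g$ it gives $|F_{\ve,\vg}|\le x_e\langle\sigma_u\sigma_v\rangle$ and
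\[
F_{\ve,\vg}=\mathrm{const}\cdot x_e\Big\langle\frac{\sigma_u\sigma_v}{(1+x_e\sigma_e)(1+x_g\sigma_g)}\prod_h\frac{1-x_h\sigma_h}{1+x_h\sigma_h}\Big\rangle ,
\]
where $h\neq e,g$ runs over the edges crossed an odd number of times by the fixed path. So each entry is a finite linear combination of spin correlations, with coefficients depending continuously on finitely many weights. By the Griffiths inequalities, spin correlations are nondecreasing in $x$. Define them in general as suprema over the finitely supported weights below $x$. They are then continuous along increasing sequences.
\end{proof}

\subsection{Power series of contractions}
The next lemma is a weak form of an idea from the theory of fractional coboundaries of Derriennic and Lin \cite{DL}.

\begin{lemma}\label{lem:contraction}
Let $B$ be a contraction of a Hilbert space with $B^n\to0$ weakly, and let $\Res_t=(\Id-tB)^{-1}$. If $\int_0^1\big(\|\Res_t\xi\|^2+\|\Res_t^*\xi'\|^2\big)\,dt<\infty$, then $\sum_n\langle B^n\xi,\xi'\rangle$ converges.
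\end{lemma}
\begin{proof}
We have $\frac d{dt}(t\Res_t)=\Res_t^2$ and $(\Id-B)t\Res_t=\Id-(1-t)\Res_t$. Hence
\[
\sum_{n<N}\big\langle B^n\big(\xi-(1-t)\Res_t\xi\big),\xi'\big\rangle=\int_0^t\big\langle(\Id-B^N)\Res_s\xi,\Res_s^*\xi'\big\rangle\,ds .
\]
Let $t\to1$ along a sequence for which $(1-t)\Res_t\xi\to0$. Then let $N\to\infty$ and use dominated convergence.
\end{proof}

\section{The walk representation on isoradial graphs}\label{sec:iso}
An isoradial graph $\Gamma$ is given by a locally finite tiling of the plane with rhombi of side one. The nodes of the tiling are alternately the vertices of $\Gamma$ and the circumcenters of its faces, which we simply call \emph{faces}. Every edge $e$ is a diagonal of a rhombus, and makes an angle $\theta_e\in(0,\pi/2)$ with its sides. Thus $|e|=2\cos\theta_e$, the dual edge has length $2\sin\theta_e$, and the rhombus has area $\sin2\theta_e$. The critical weights are $\xc_e=\tan(\theta_e/2)$.

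We call $x$ \emph{admissible} if $0\le x\le\xc$. This includes the weights $\tanh\beta J_e$ of~\cite{Lis}, where $\tanh J_e=\xc_e$ and $0<\beta\le1$, restricted to any subgraph. Let $V(R)$ be the number of vertices in the disc $|z|\le R$.

\subsection{Convergence of the expansion}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $x$ be admissible weights on an isoradial graph with $\log V(R)=O(R^\nu)$. Assume that either
\begin{itemize}
\item[(i)] $\nu<1/2$, or
\item[(ii)] $\nu<1$, and $x_e=\xc_e$ for all but finitely many edges.
\end{itemize}
Then for all $\ve,\vg$ with $x_e,x_g>0$, the series below converges and
\begin{equation}\label{eq:main}
\overline{F_{\ve,\vg}}=\sum_{n=0}^\infty\ \sum_{\omega\in\mathcal W_n(\ve,\vg)}w(\omega).
\end{equation}
For admissible weights on an arbitrary isoradial graph, the terms of the outer series tend to zero and the series is Abel summable to $\overline{F_{\ve,\vg}}$.
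\end{theorem}

The proof is in Section~\ref{sec:proofmain}. In \cite[Theorem 2.2]{Lis} the angles are bounded away from both $0$ and $\pi/2$. Either bound alone is more than enough.

\begin{corollary}
If $\inf_e\theta_e>0$ or $\sup_e\theta_e<\pi/2$, then \eqref{eq:main} holds for all admissible weights. In particular, it holds at criticality on every subgraph of $\Gamma$.
\end{corollary}
\begin{proof}
The angles at a vertex sum to $\pi$, and one of them is at most $\pi/3$. In both cases the total area of the rhombi at a vertex is therefore bounded below, so $V(R)=O(R^2)$.
\end{proof}

The outer series need not converge absolutely. On the critical hexagonal lattice, the Fourier symbol of $\Id-t\Lambda$ has determinant $\Delta=1+3u^2-2u(1-u)P$, where $u=t^2/3$ and $P=\cos k_1+\cos k_2+\cos(k_1+k_2)$ (compare \cite{MS}). The sum of $\sum_{n\ge1}t^n\Lambda^n_{\ve,\ve}$ over a period is $-2u$ times the mean of $\partial_u\Delta/\Delta$. At $u=-1/3$, the determinant vanishes quadratically at the minima of $P$, where $\partial_u\Delta=3$. So this sum is unbounded as $t\to i$ radially.

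\subsection{Divergence of the expansion}
One might expect \eqref{eq:main} to hold on every isoradial graph. This is false, and the exponent in (ii) cannot be raised above $1$.

\begin{theorem}\label{thm:div}
There is an isoradial embedding of the square lattice with $\log V(R)=O(R\log^4R)$ such that, for the critical weights and some $\ve,\vg$, the series in \eqref{eq:main} diverges.
\end{theorem}

The proof is in Section~\ref{sec:proofdiv}. Piles of very thin rhombi delay a walk without changing its weight appreciably. We arrange the delays so that certain partial sums select essentially those walks that go up and come down only once, and the cancellations are lost. This resembles Fej\'er's construction of a divergent Fourier series.

We do not know whether the bound $\nu<1/2$ in (i) can be relaxed to $\nu<1$.

\section{Proofs of main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
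Constants $C$ are absolute unless stated otherwise, and may change from line to line. If $\alpha_g$ is an argument of $\vg\in\Out(v)$, then the arcs $[\alpha_g-\theta_g,\alpha_g+\theta_g]$ tile the circle. Telescoping gives
\begin{equation}\label{eq:geom}
\sum_{\vg\in\Out(v)}\theta_g=\pi,\qquad
\sum_{\vg\in\Out(v)}\sin\theta_g\,e^{i\alpha_g}=\sum_{\vg\in\Out(v)}\sin2\theta_g\,e^{2i\alpha_g}=0 .
\end{equation}
Put $S_v=\sum_{\vg\in\Out(v)}\sin2\theta_g$. The dual cell of $v$ has area $S_v/2$ and perimeter at most $2\pi$.

\subsubsection*{Corner values and loss of norm}
Let $p$ be a function on directed edges and let $q=Wp$. For an argument $\alpha\in\mathbb R$ of $\vg$, write $p(\vg,\alpha)=e^{i\alpha/2}p(\vg)$, and likewise for other functions. A \emph{corner} is a side $(v,f)$ of a rhombus, directed from the vertex $v$ to the face $f$. For an argument $\gamma$ of $f-v$, define
\[
X(v,\gamma)=\sum_{\vg\in\Out(v)}p(\vg,\alpha_g),\qquad\text{where }\alpha_g\in(\gamma-2\pi,\gamma).
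\]
Then $X(v,\gamma+2\pi)=-X(v,\gamma)$. By the definition of $W$, if $\vg\in\Out(v)$ has argument~$\alpha$, then
\begin{equation}\label{eq:corner}
X(v,\alpha\pm\theta_g)=q(-\vg,\alpha-\pi)\pm p(\vg,\alpha).
\end{equation}

We interpolate these values by sinusoids. On the interval $|s-\alpha/2|\le\theta_g/2$, let $Y_v(s)=\Psi_{\vg}\cdot(\cos s,\sin s)$, with $\Psi_{\vg}\in\mathbb C^2$ chosen so that $Y_v(\gamma/2)=X(v,\gamma)$ at both ends. Then $Y_v$ is continuous and $Y_v(s+\pi)=-Y_v(s)$. The numbers $A_{\vg}=Y_v(\alpha/2)$ and $A'_{\vg}=Y_v'(\alpha/2)$ are the coordinates of $\Psi_{\vg}$ in a rotated basis. By \eqref{eq:corner}, $q(-\vg,\alpha-\pi)=A_{\vg}\cos(\theta_g/2)$ and $p(\vg,\alpha)=A'_{\vg}\sin(\theta_g/2)$. Hence
\begin{equation}\label{eq:A}
\xc_g|q(-\vg)|^2=\tfrac12\sin\theta_g|A_{\vg}|^2,\qquad |p(\vg)|^2/\xc_g=\tfrac12\sin\theta_g|A'_{\vg}|^2 .
\end{equation}

\begin{lemma}\label{lem:wirt}
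Let $D_v=\sum_{\vg\in\Out(v)}\big(|p(\vg)|^2/\xc_g-\xc_g|q(-\vg)|^2\big)$. There is $\psi_v\in\mathbb C^2$, which is real if $Y_v$ is real, such that
\[
\sum_{\vg\in\Out(v)}\theta_g|\Psi_{\vg}-\psi_v|^2\le3D_v .
\]
\end{lemma}
\begin{proof}
The integral of $|Y_v'|^2-|Y_v|^2$ over the interval of $\vg$ is $\sin\theta_g(|A'_{\vg}|^2-|A_{\vg}|^2)$. So $2D_v=\int_0^\pi(|Y_v'|^2-|Y_v|^2)$. Write $Y_v=\psi_v\cdot(\cos s,\sin s)+\tilde Y$, where $\tilde Y$ contains only frequencies of modulus at least $3$. By Parseval's identity, the left-hand side of the claim is
\[
\int_0^\pi\big(|\tilde Y'|^2+|\tilde Y|^2\big)\le\frac54\int_0^\pi\big(|\tilde Y'|^2-|\tilde Y|^2\big)=\frac52D_v .\qedhere
\]
\end{proof}

Let $\Bc$ be the operator $B$ for the critical weights. Taking $p=\sqrt{\xc}\,\xi$ with $\xi\in\ell^2$, we get
\begin{equation}\label{eq:loss}
\|\xi\|^2-\|\Bc\xi\|^2=\sum_vD_v,\qquad |\xi(\vg)|^2+|\Bc\xi(-\vg)|^2=\tfrac12\sin\theta_g|\Psi_{\vg}|^2 .
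\end{equation}
For admissible weights, $B=M\Bc M$ with $M=\sqrt{x/\xc}\le1$. This recovers the bound $\|B\|\le1$ of \cite{LisNorm}.

\begin{lemma}\label{lem:weak}
For admissible weights on any isoradial graph, $B^n\to0$ weakly.
\end{lemma}
\begin{proof}
Suppose $B^{n_k}\xi\to\xi_0$ weakly, where $n_k\to\infty$ and $\|\xi\|=1$. Along a subsequence, $B^{n_k+m}\xi\to\xi_m$ weakly for every $m\in\mathbb Z$, and $\xi_{m+1}=B\xi_m$. Since $\|B^n\xi\|$ converges, $(\Id-B^*B)^{1/2}B^n\xi\to0$. Therefore $\|B\xi_m\|=\|\xi_m\|\le1$. This forces $\xi_{m+1}=\Bc\xi_m$ and $D_v=0$ for all $m$ and $v$.

Let $\psi_{v,m}$ be the vector that Lemma~\ref{lem:wirt} assigns to $\sqrt{\xc}\,\xi_m$. By \eqref{eq:loss},
\[
\tfrac12\sin\theta_g|\psi_{v,m}|^2=|\xi_m(\vg)|^2+|\xi_{m+1}(-\vg)|^2\qquad\text{for }\vg=(v,w).
\]
Comparing this with the same identity for $-\vg$ gives
\[
\sum_{|m|\le n}|\psi_{v,m}|^2\le\sum_{|m|\le n+1}|\psi_{w,m}|^2 .
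\]
Also $\sum_w|\psi_{w,m}|^2\le2$, because $\sum_{\vg\in\Out(w)}\sin\theta_g\ge2$. If $U_n$ is the ball of radius $n$ about $v$ in the graph metric, it follows that
\[
|U_n|\,|\psi_{v,0}|^2\le\sum_{w\in U_n}\sum_{|m|\le n}|\psi_{w,m}|^2\le2(2n+1).
\]
The dual cells of $U_n$ form a connected polygon of perimeter at most $2\pi|U_n\setminus U_{n-1}|$, and its diameter tends to infinity. Hence $|U_n|/n\to\infty$. So $\psi_{v,0}=0$ for every $v$, and $\xi_0=0$.
\end{proof}

\subsubsection*{The function $H$}
In the next three lemmas, $x$ is admissible and has finite support, and $\ve_0$ is an edge whose tail is at the origin. Let $\delta$ be the indicator of $\ve_0$ multiplied by $e^{-\frac i2\arg\ve_0}$, and let $\phi$ be the solution of
\begin{equation}\label{eq:phi}
\phi=\delta+Wx\phi .
\end{equation}
It has finite support, and $x\phi=x_{e_0}T^{-1}\delta$. Theorem~\ref{thm:Lis} and Lemma~\ref{lem:limit} give $|\phi|\le1$; at edges of weight zero this follows by continuity. By \eqref{eq:corner}, $W$ preserves the real space of functions $p$ with all $p(\vg,\alpha)$ real, so $\phi$ lies in that space.

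From now on we take $p=x\phi$, so that $q=\phi$ away from $\ve_0$. Let $\vg=(v,w)$, $g\ne e_0$, have argument $\alpha$, left face $f_L$ and right face $f_R$. Drop the subscript $g$, and put $a=\phi(-\vg,\alpha-\pi)$ and $b=\phi(\vg,\alpha)$. By \eqref{eq:corner}, the corner values around the rhombus are
\[
\begin{array}{c|ccccc}
\text{corner}&(v,f_R)&(v,f_L)&(w,f_L)&(w,f_R)&(v,f_R)\\
\gamma-\alpha&-\theta&\theta&\pi-\theta&\pi+\theta&2\pi-\theta\\
X&a-xb&a+xb&b+xa&b-xa&xb-a
\end{array}
\]
Two consecutive corners share a node $y$. Let $\Pi_y$ be the product of their values.

Define $H$ on vertices and faces by requiring $H(v)-H(f)=X^2$ on each corner. The table shows that this is consistent around every rhombus other than that of~$e_0$. Since $X$ has finite support, it is then consistent around that rhombus too. We have
\begin{equation}\label{eq:dH}
H(w)-H(v)=(1-x^2)(b^2-a^2),\qquad H(f_R)-H(f_L)=4xab .
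\end{equation}
At the center $z$ of the rhombus, define $H(z)$ by the four equivalent formulas
\begin{equation}\label{eq:center}
H(y)-H(z)=\frac{1-x^2}{1+x^2}\,\Pi_y\quad(y=v,w),\qquad
H(z)-H(y)=\frac{2x}{1+x^2}\,\Pi_y\quad(y=f_L,f_R).
\end{equation}
For the rhombus of $e_0$, choose any value at the center. Extend $H$ affinely to the four right triangles of each rhombus. Then $H$ is continuous, and constant outside a bounded set.

\begin{lemma}\label{lem:mono}
Let $\mathcal D$ be a closed disc or the closed exterior of a circle, disjoint from the rhombus of $e_0$. Then $H(\mathcal D)=H(\partial\mathcal D)$.
\end{lemma}
\begin{proof}
Otherwise there is a value $h_0\in H(\mathcal D)\setminus H(\partial\mathcal D)$ that is not taken at any node or center. Its level set contains a simple closed curve in $\mathcal D$. Observe that
\[
\Pi_v+\Pi_w=(1-x^2)(a^2+b^2)\ge0,\qquad \Pi_{f_L}+\Pi_{f_R}=2x(a^2+b^2)\ge0 .
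\]
So $H(z)$ is not a strict extremum within its rhombus, and the curve is not contained in one rhombus. It therefore crosses a cyclic sequence of corners $(v,f)$, each with $H(v)>h_0>H(f)$.

We claim that two successive corners share a node $y$ with $\Pi_y>0$. Recall that $H$ is at least as large at $v,w$ as at $f_L,f_R$. If the level set crosses two sides of a rhombus, it separates one node $y$ from the other three. Then \eqref{eq:center} shows that $\Pi_y$ is larger than the product at the opposite node, so it is positive. If the level set crosses all four sides, each of its two arcs cuts off a node $y$ from the center $z$. Then $\Pi_y>0$ directly by \eqref{eq:center}.

Thus $X$ keeps its sign when the argument of $f-v$ is continued along the curve. The crossed corners are transversal to the simple polygon through their midpoints, and all point to the same side of it. By Hopf's Umlaufsatz, their argument changes by $\pm2\pi$ in one round. This reverses the sign of $X$, which is a contradiction.
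\end{proof}

For $\rho>2$ we may therefore put
\[
\Omega(\rho)=\osc_{|z|\ge\rho}H=\osc_{|z|=\rho}H .
\]

\subsubsection*{Energy estimates}
With the notation above, define
\[
J(\vg)=\xc(b^2-a^2),\qquad \lambda(\vg)=(\xc-x^2/\xc)\,b^2\ge0,\qquad \mu(v)=D_v+\sum_{\vg\in\Out(v)}\lambda(\vg)\ge0 .
\]
Note that $J(-\vg)=-J(\vg)$. Away from $e_0$, \eqref{eq:A} and \eqref{eq:dH} give
\begin{gather}
J(\vg)-\lambda(\vg)=\tfrac12\sin\theta\,\big({A'_{\vg}}^2-A_{\vg}^2\big),\qquad \sum_{\vg\in\Out(v)}J(\vg)=\mu(v),\label{eq:div}\\
H(w)-H(v)=2\cot\theta\,J(\vg)+\xc\big(\lambda(\vg)-\lambda(-\vg)\big).\label{eq:HJ}
\end{gather}

\begin{lemma}\label{lem:energy}
Let $\rho\ge10$ and $\Omega=\Omega(\rho)$. Then $\sum_{|v|\ge2\rho}\mu(v)\le C\Omega$. On $\{|z|\ge3\rho\}$ we have $|\nabla H|\le u_1+u_2$, where $u_1,u_2\ge0$, $\int u_1\le C\Omega$ and $\int u_2^2\le C\Omega^2$.
\end{lemma}
\begin{proof}
For a function on vertices, let $d$ denote its increment along an edge, and a bar its average over the two ends. By \eqref{eq:dH}, $J=c\,dH$ with $0<c=\xc/(1-x^2)\le\frac12\tan\theta$.

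Add a constant to $H$ so that $\Omega\le H\le2\Omega$ on $\{|z|\ge\rho\}$. Let $\zeta$ be $0$ for $|z|\le\rho+2$, be $1$ for $|z|\ge2\rho$, and be linear in $|z|$ in between. Since $\tan\theta_g\,|g|^2$ is twice the area of the rhombus, $\sum c\,(d\zeta)^2\le C$. Summing the second identity in \eqref{eq:div} against $\zeta^2H$ gives
\[
\sum_v\zeta^2H\mu+\sum_gc\,\overline{\zeta^2}\,(dH)^2=-2\sum_gc\,\overline H\,\overline\zeta\,dH\,d\zeta\le\frac12\sum_gc\,\overline{\zeta^2}\,(dH)^2+C\Omega^2 .
\]
If $\Omega=0$, everything is trivial. Otherwise this proves the first claim, and also
\begin{equation}\label{eq:cacc}
\sum_g\cot\theta_g\,J(\vg)^2\le C\Omega^2,
\end{equation}
where the sum is over the edges with both ends in $\{|z|\ge2\rho\}$.

Next we bound $\psi_v$. If $\Psi_{\vg}$ is replaced by $\psi_v$, the quadratic form $A_{\vg}^2-{A'_{\vg}}^2$ becomes $|\psi_v|^2\cos(\alpha_g-\alpha_0)$, with $\alpha_0$ depending only on $v$. The replacement changes it by at most $\frac14|\psi_v|^2+5|\Psi_{\vg}-\psi_v|^2$. By \eqref{eq:geom},
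\[
\sum_{\vg\in\Out(v)}\sin2\theta_g\,|\cos(\alpha_g-\alpha_0)|\ge\sum_{\vg\in\Out(v)}\sin2\theta_g\cos^2(\alpha_g-\alpha_0)=\tfrac12S_v .
\]
Together with \eqref{eq:div} and Lemma~\ref{lem:wirt}, this yields
\[
|\psi_v|^2\le C\kappa_v+C\,\frac{\mu(v)}{S_v},\qquad\text{where}\quad\kappa_v=\frac1{S_v}\sum_{\vg\in\Out(v)}\sin2\theta_g\,\frac{|J(\vg)|}{\sin\theta_g}.
\]
By the Cauchy-Schwarz inequality, $S_v\kappa_v^2\le2\sum_{\vg\in\Out(v)}\cot\theta_g\,J(\vg)^2$.

Finally, consider the rhombus of $\vg=(v,w)$. Its right triangles have legs $\cos\theta$ and $\sin\theta$. We have $x\le\xc\le\sin\theta$ and $1-(\xc)^2\le2\cos\theta$. So \eqref{eq:center} gives
\[
|\nabla H|\le C(a^2+b^2)\Big(1+\frac{1-x^2}{\cos\theta}\Big)\le C(a^2+b^2)+C\,\frac{\lambda(\vg)+\lambda(-\vg)}{\sin2\theta}.
\]
Here $a^2\le|\Psi_{\vg}|^2\le2|\psi_v|^2+2|\Psi_{\vg}-\psi_v|^2$, and similarly for $b^2$ at $w$. Let $u_2=C(\kappa_v+\kappa_w)$ on this rhombus, and let $u_1$ be the sum of the remaining terms. Then $\int u_2^2\le C\Omega^2$ by \eqref{eq:cacc}. By Lemma~\ref{lem:wirt}, $\int u_1\le C\sum_{|v|\ge2\rho}\mu(v)$.
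\end{proof}

\subsubsection*{Decay of the oscillation}
\begin{lemma}\label{lem:decay}
There is an absolute constant $C_0$ such that for each $K\ge5$ there is $\rho_0=\rho_0(K)$ with the following property. For all $\Gamma$, $x$, $\ve_0$ as above and all $\rho\ge\rho_0$,
\[
\Omega(K\rho)\le C_0K^{-1/2}\,\Omega(\rho).
\]
If $x=\xc$ on all edges meeting $\{\rho\le|z|\le\rho_0\rho\}$, then $\Omega(K\rho)\le C_0K^{-1}\,\Omega(\rho)$.
\end{lemma}
\begin{proof}
Suppose that no $\rho_0$ works for one of the two bounds. Take counterexamples for $\rho_0=n$, with radii $\rho=\rho_n\to\infty$. Let $h_n(z)=H(\rho z)/\Omega(\rho)$, with the additive constant chosen so that $0\le h_n\le1$ on $\{|z|\ge1\}$.

\emph{Compactness.} By Lemma~\ref{lem:energy}, on $\{|z|>3\}$ the gradient of $h_n$ is bounded by the sum of a function of $L^2$ norm at most $C$ and a function of $L^1$ norm at most $C/\rho$. Let $0<\varepsilon<1$, and suppose that the disc $|z-z_0|\le\sqrt\varepsilon$ lies in this region. By Lemma~\ref{lem:mono}, the oscillation of $h_n$ on $|z-z_0|\le\varepsilon$ is at most the integral of $|\nabla h_n|$ over the circle $|z-z_0|=r$, for almost every $r\in[\varepsilon,\sqrt\varepsilon]$. Averaging with respect to $dr/r$ bounds it by
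\[
\frac{C}{\sqrt{\log(1/\varepsilon)}}+\frac{C(\varepsilon)}{\rho}.
\]
So a subsequence converges locally uniformly on $\{|z|>3\}$ to a continuous function $h$ with $0\le h\le1$.

\emph{The limit is subharmonic.} Let $\Delta^\bullet\zeta(v)=\sum_{\vg=(v,w)}\tan\theta_g\,(\zeta(w)-\zeta(v))$. For smooth $\zeta$, Taylor's formula and \eqref{eq:geom} give
\[
\Delta^\bullet\zeta(v)=\tfrac12S_v\big(\Delta\zeta(v)+O(\|D^3\zeta\|_\infty)\big).
\]
Take $\zeta\ge0$ with compact support in $\{|z|>3\}$, and put $\zeta_\rho=\zeta(\cdot/\rho)$. By \eqref{eq:div}, \eqref{eq:HJ} and summation by parts,
\[
\sum_vH\,\Delta^\bullet\zeta_\rho=2\sum_v\zeta_\rho\,\mu-\sum_g\xc_g\tan\theta_g\,\big(\lambda(\vg)-\lambda(-\vg)\big)\,d\zeta_\rho .
\]
Since $\tan\theta_g\,|d\zeta_\rho|\le2\|\nabla\zeta\|_\infty/\rho$, the last sum is $O(\Omega(\rho)/\rho)$ by Lemma~\ref{lem:energy}. After division by $\Omega(\rho)$, the left-hand side converges to $\int h\,\Delta\zeta$ as a Riemann sum over the dual cells. Hence $\int h\,\Delta\zeta\ge0$.

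\emph{The first bound.} Let $m=\min_{|z|=K}h$. By Lemma~\ref{lem:mono}, the closed set $E=\{4\le|z|\le K,\ h\le m\}$ meets every circle $|z|=s$ with $4\le s\le K$. Beurling's projection theorem \cite[Section III.9]{GM}, applied after the inversion $z\mapsto4/z$, gives the following for any such set: a Brownian motion started on $|z|=K$ reaches $|z|=4$ before $E$ with probability at most $CK^{-1/2}$. Since $h$ is bounded and subharmonic, $\osc_{|z|=K}h\le CK^{-1/2}$. But $\Omega(K\rho)/\Omega(\rho)\to\osc_{|z|=K}h$. This is a contradiction if $C_0>C$.

\emph{The second bound.} Let $f$ be a face all of whose edges are critical and distinct from $e_0$. Going counterclockwise around $f$, the arguments of the corners increase in steps $\pi-2\theta_g$, and by $2\pi$ in total. Interpolating their values by sinusoids, as before, gives a function $Y$ with $Y(s+\pi)=-Y(s)$. Thus $\int_0^\pi(Y'^2-Y^2)\ge0$. The edge with $f_L=f$ has end values $X=a+xb$ and $X'=b+xa$ on an interval of length $\pi/2-\theta$. Its contribution to this integral is
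\[
\frac{(X^2+X'^2)\sin\theta-2XX'}{\cos\theta}=-4xab\cot\theta=-\cot\theta\,\big(H(f_R)-H(f_L)\big).
\]
So $H$ is superharmonic at $f$ for the Laplacian of the dual graph, which is also isoradial. For counterexamples to the second bound, the rescaled critical annuli exhaust $\{|z|>3\}$. The Taylor expansion on the dual graph then gives $\int h\,\Delta\zeta\le0$. So $h$ is bounded and harmonic on $\{|z|>3\}$, and $\osc_{|z|=K}h\le C/K$. This is again a contradiction if $C_0>C$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}
\begin{proof}
The terms tend to zero by \eqref{eq:powers} and Lemma~\ref{lem:weak}. For $0<t<1$ and $x$ of finite support, Theorem~\ref{thm:Lis} and $\|B\|\le1$ give
\[
\sum_nt^n\Lambda^n_{\ve,\vg}=\overline{F_{\ve,\vg}(tx)} .
\]
By truncation, dominated convergence and Lemma~\ref{lem:limit}, this extends to all admissible $x$. Letting $t\uparrow1$ and using Lemma~\ref{lem:limit} again proves Abel summability.

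By Abel's theorem, it remains to show that the series converges. In view of Lemma~\ref{lem:contraction} and $(B^*)_{\ve,\vg}=B_{-\ve,-\vg}$, it is enough to prove
\begin{equation}\label{eq:goal}
\int_0^1\|\Res_t\delta\|^2\,dt<\infty
\end{equation}
for every $\ve_0$ with $x_{e_0}>0$. We may assume that the tail of $\ve_0$ is the origin and that $\nu>0$. Fix $\nu'>\nu$, with $\nu'<1/2$ in case (i) and $\nu'<1$ in case (ii). Constants may now depend on $\Gamma$, $x$, $\ve_0$, $\nu$ and $\nu'$.

Let $R$ be large. Call an edge \emph{inner} if it meets the disc $|z|\le R$. Let $x'=x$ on the inner edges and $x'=tx$ on the others. Truncate $x'$ to a much larger disc, and apply the preceding lemmas to these weights.

Choose $K$ so that the relevant factor in Lemma~\ref{lem:decay} is at most $K^{-\nu'}$. Choose a fixed $\rho_1\ge\max(\rho_0,10)$; in case (ii), take it larger than the distance to every point of a non-critical edge of $x$. Since $|\phi|\le1$ and $\Gamma$ is locally finite, $\Omega(\rho_1)\le C$. Iterating Lemma~\ref{lem:decay} gives $\Omega(\rho)\le C\rho^{-\nu'}$ for $\rho_1\le\rho\le R/\rho_0$. By Lemma~\ref{lem:energy},
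\[
\sum_{|v|\ge R}\mu(v)\le CR^{-\nu'} .
\]
If $g$ is not inner, then $\lambda(\vg)\ge(1-t)x_g|\phi(\vg)|^2$. The weights $x$ at any vertex sum to at most $\pi$. Hence $\xi=\sqrt x\,\phi$ satisfies
\begin{equation}\label{eq:xi}
\|\xi\|^2\le C\,V(R+2)+\frac{CR^{-\nu'}}{1-t}.
\end{equation}
Now remove the truncation along a subsequence for which $\phi$ converges pointwise. The limit satisfies \eqref{eq:xi}, and also \eqref{eq:phi} with the weights $x'$. The latter reads
\[
(\Id-tB)\xi=\sqrt{x_{e_0}}\,\delta+(1-t)B\,\mathbf 1_{\mathrm{inner}}\,\xi .
\]
As $\|\Res_t\|\le(1-t)^{-1}$, we get $\sqrt{x_{e_0}}\,\|\Res_t\delta\|\le2\|\xi\|$.

For $t$ close to $1$, choose $R^\nu=c\log\frac1{1-t}$, with $c$ so small that $V(R+2)\le(1-t)^{-1/2}$. Then
\[
\|\Res_t\delta\|^2\le\frac C{\sqrt{1-t}}+\frac C{1-t}\Big(\log\frac1{1-t}\Big)^{-\nu'/\nu}.
\]
Since $\nu'>\nu$, this proves \eqref{eq:goal}.
\end{proof}

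\subsection{Proof of Theorem \ref{thm:div}}\label{sec:proofdiv}
\subsubsection*{Layered graphs}
Given angles $\eta_j\in(0,\pi/2]$, $j\in\mathbb Z$, define points by
\[
P_{0,0}=0,\qquad P_{m+1,j}=P_{m,j}+1,\qquad P_{m,j+1}=P_{m,j}+e^{i\eta_j}.
\]
If $\sum\sin\eta_j$ diverges in both directions, these are the nodes of a rhombic tiling. We take those with $m+j$ even as the vertices. The points with a given $j$ form \emph{line}~$j$, and \emph{row} $j$ lies between lines $j$ and $j+1$. A directed edge is \emph{rightward} or \emph{leftward} according to whether it increases or decreases $m$. In a row of angle $\eta$, the upward rightward and upward leftward edges have critical weights
\[
x_+=\tan\frac\eta4,\qquad x_-=\tan\frac{\pi-\eta}4 .
\]

A turning angle equals the difference of the principal arguments of the two edges, except between two leftward edges of the same row, where they differ by $2\pi$. In this subsection we therefore give a non-backtracking walk the product of the weights of all its edges, multiplied by $-1$ for each such exceptional turn. Let $\mathcal S_N$ be the total weight of the walks with at most $N$ edges that leave the origin along an upward edge and end at the origin along an upward edge. It is a fixed linear combination of partial sums of four series of the form \eqref{eq:main}. So it suffices to make $\mathcal S_N$ diverge.

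The sum $\mathcal S_N$ depends on finitely many angles, and extends continuously to $\eta_j=0$. We call a row \emph{square} if $\eta=\pi/2$ and \emph{flat} if $\eta=0$. In a flat row $x_+=0$ and $x_-=1$. A walk of nonzero weight that enters a pile of flat rows must therefore pass straight through it. Passing up and later down causes no net change in $m$.

\subsubsection*{Transfer matrices}
Let $z=e^{ik}$ with $|k|<\pi/2$. Give each rightward edge a factor $z$ and each leftward edge a factor $\bar z$. Split a walk into \emph{runs}, that is, maximal sequences of consecutive edges in one row. A run zigzags in one horizontal direction, and uses $x_+$ and $x_-$ alternately.

Put $p=x_+x_-$, so that $x_++x_-=1-p$ and $4p=(1-p)^2\sin\eta$. Among the runs that enter a row from below, those that cross it have total weight $\tau$, and those that are reflected have total weight $r$, where
\begin{equation}\label{eq:tr}
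\begin{aligned}
\tau&=\frac{x_+z}{1-pz^2}+\frac{x_-\bar z}{1-p\bar z^2}=\frac{\cos k-i\cos\eta\sin k}{1+\sin\eta\sin^2k},\\
r&=\frac{pz^2}{1-pz^2}-\frac{p\bar z^2}{1-p\bar z^2}=\frac{i\sin\eta\sin k\cos k}{1+\sin\eta\sin^2k}.
\end{aligned}
\end{equation}
For runs that enter from above, the corresponding weights are $\bar\tau$ and $r$.

Consider a \emph{stack} of rows $j_-\le j<j_+$, where $j_-<0<j_+$. Give each edge a further factor $t$, and consider walks confined to the stack. Let $\sa(t,k)$ be the total weight of those that leave the origin upward and end on the top line. Let $\sbb(t,k)$ be the total weight of those that start at a given vertex of the top line and end on line $0$ with an upward edge.

\begin{lemma}\label{lem:stack}
Suppose that all angles in the stack are at least $\eta_*>0$. Then the operator $B$ of the stack satisfies $\|B^s\|\le2e^{-s/M_0}$ for all $s$, where $M_0=C^{\,j_+-j_-}$ and $C=C(\eta_*)$. Moreover,
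\begin{equation}\label{eq:ab}
\sa(1,k)\,\sbb(1,k)=i\cos k\;\frac{\sinh\gamma^-\,\chi(\gamma^-)}{\chi(\gamma^-+\gamma^+)^2},\qquad\chi(\gamma)=\cosh\gamma+\sin k\sinh\gamma .
\end{equation}
Here $\gamma^-$ and $\gamma^+$ are the sums of $\gamma_j=\operatorname{artanh}(\sin\eta_j\sin k)$ over the rows of the stack with $j<0$ and $j\ge0$ respectively.
\end{lemma}
\begin{proof}
Complete the stack with square rows of weight zero. Let $\xi$ be a unit vector supported on the stack, and let $\xi_s=B^s\xi$. By \eqref{eq:loss}, $\|\xi_s\|^2-\|\xi_{s+1}\|^2$ equals $\sum_vD_v$ plus the squared norm of $\Bc\xi_s$ outside the stack. These quantities sum over $s$ to at most one. By Lemma~\ref{lem:wirt} and \eqref{eq:loss}, for $\vg,\vg\,'\in\Out(v)$,
\[
|\xi_s(\vg)|^2+|\Bc\xi_s(-\vg)|^2\le C\big(|\xi_s(\vg\,')|^2+|\Bc\xi_s(-\vg\,')|^2+D_v\big).
\]
Let $E_j$ be the sum over $s\le n$ of the squared norm of $\xi_s$ in row $j$. Apply the inequality with $g$ in row $j$ and $g'$ in row $j+1$, and sum. This gives $E_j\le C(E_{j+1}+1)$, with $E_{j_+}=0$. Hence $(n+1)\|\xi_n\|^2\le\sum_jE_j\le C^{\,j_+-j_-}$. Submultiplicativity gives the first claim. In particular, all the generating functions of the stack converge at $t=1$.

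Let $U_j^\uparrow$ and $U_j^\downarrow$ be the total weights, at $t=1$, of the walks that arrive at line $j$ going up and going down. Splitting off the last run gives
\[
U_{j+1}^\uparrow=\tau U_j^\uparrow+rU_{j+1}^\downarrow,\qquad U_j^\downarrow=rU_j^\uparrow+\bar\tau U_{j+1}^\downarrow .
\]
By \eqref{eq:tr}, this is equivalent to
\[
\begin{pmatrix}U_{j+1}^\uparrow\\U_{j+1}^\downarrow\end{pmatrix}=\frac\tau{|\tau|}\,e^{\gamma_j\Sigma}\begin{pmatrix}U_j^\uparrow\\U_j^\downarrow\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}-\sin k&i\cos k\\-i\cos k&\sin k\end{pmatrix},\qquad\Sigma^2=\Id .
\]
Let $\vartheta$ be the product of the phases $\tau/|\tau|$ over the rows $j\ge0$ of the stack.

For $\sbb=U_0^\uparrow$, the boundary conditions are $U_{j_-}^\uparrow=0$ and $U_{j_+}^\downarrow=1$. They give
\[
\sbb=\bar\vartheta\,\frac{i\cos k\,\sinh\gamma^-}{\chi(\gamma^-+\gamma^+)} .
\]
For $\sa=U_{j_+}^\uparrow$, we have $U_{j_-}^\uparrow=U_{j_+}^\downarrow=0$, and the empty walk adds $1$ to $U_0^\uparrow$. Transferring the vector on the top line down to the bottom line and taking the first coordinate gives $\sa\,\chi(\gamma^-+\gamma^+)=\vartheta\,\chi(\gamma^-)$.
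\end{proof}

\subsubsection*{One stage of the construction}
Suppose that a finite stack with positive angles, the \emph{core}, has been chosen. Let $R$ be a large integer, and put
\begin{gather*}
\ell=\lceil R/\log^4R\rceil,\qquad L_j=2^{\lfloor(R^2-j)/\ell\rfloor}\quad(1\le j<R^2),\\
n=2\sum_jL_j,\qquad Q=n^2,\qquad N'=2Qn,\qquad N=Q(3n+1)-1 .
\end{gather*}
Note that $\log n$ is comparable to $R\log^4R$.

Add $R$ square rows on each side of the core, and call the result the \emph{inner stack}. Below it, place $N$ flat rows. Above it, place the following, in this order:
\begin{itemize}
\item a pile of $Qn$ flat rows, the \emph{gate};
\item $R^2$ square rows, the \emph{mirrors}, with a pile of $QL_j$ flat rows between mirrors $j$ and $j+1$;
\item $N$ flat rows.
\end{itemize}
These rows determine $\mathcal S_N$ and $\mathcal S_{N'}$.

\begin{lemma}\label{lem:stage}
For every core, as $R\to\infty$,
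\[
\mathcal S_N-\mathcal S_{N'}\longrightarrow-c_*,\qquad c_*=\frac1\pi\int_{\mathbb R}\frac{\sinh\sigma\cosh\sigma}{\cosh^22\sigma}\cdot\frac{1-e^{-3\sigma^2}}{3\sigma}\,d\sigma>0 .
\]
\end{lemma}
\begin{proof}
Constants may depend on the core. Lemma~\ref{lem:stack} applies to the inner stack with $M_0\le C^R$, so $M_0=n^{o(1)}$.

\emph{Reduction to an integral.} A walk counted by $\mathcal S_N$ either stays in the inner stack or passes the gate exactly twice. The walks of the first kind contribute $o(1)$ to $\mathcal S_N-\mathcal S_{N'}$, by Lemma~\ref{lem:stack}. Those of the second kind have more than $N'$ edges.

Let $\scc_d(t,k)$ be the total weight of the excursions above the gate that use $Qd$ flat edges, with factors $t$ and $z^{\pm1}$ on the edges of the mirrors only. A walk of the second kind with $s$ non-flat edges has $s+Q(2n+d)$ edges in all. The number $s$ is even, so only even powers of $z$ occur in $\sa\sbb\scc_d$. Hence
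\begin{equation}\label{eq:trunc}
\mathcal S_N-\mathcal S_{N'}=\frac1\pi\int_{-\pi/2}^{\pi/2}\ \sum_{d\le n}\ \sum_{s<Q(n-d+1)}[t^s]\big(\sa\sbb\scc_d\big)\,dk+o(1),
\end{equation}
where $[t^s]$ extracts a Taylor coefficient.

We now remove the restriction on $s$. The coefficients of $t^s$ in $\sa$ and $\sbb$ are bounded by $Cs$ times $\|B^{s-1}\|$. So $|\sa|,|\sbb|\le CM_0^2\le n$ for $|t|\le1+1/n$.

For a mirror, $x_\pm=x=\sqrt2-1$. With the factor $t$ included, the first expressions in \eqref{eq:tr} give
\[
\tau\pm r=\frac{u}{1\mp u}+\frac{u'}{1\pm u'},\qquad u=xtz,\quad u'=xt\bar z .
\]
The two summands lie in discs of radius $x|t|/(1-x^2|t|^2)$ with opposite centers. So the matrix $\left(\begin{smallmatrix}r&\tau\\\tau&r\end{smallmatrix}\right)$ has norm at most $\kappa=2x|t|/(1-x^2|t|^2)$. For $1\le|t|\le1+1/n$ we have $1\le\kappa\le1+C/n$, with $\kappa=1$ when $|t|=1$.

Let $|y|<1/\kappa$, and give each crossing of the $j$th pile a factor $y^{L_j}$. The total weight of all excursions is then $\scc=\sum_d\scc_dy^d$, and this sum converges. Let $\mathbf v$ and $\mathbf v'$ be the vectors of total weights entering and leaving the mirrors. Then $\|\mathbf v'\|\le\kappa\|\mathbf v\|$, and one coordinate of $\mathbf v'$ is $\scc$. Therefore
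\[
\|\mathbf v\|^2\le1+\kappa^{-2}\big(\|\mathbf v'\|^2-|\scc|^2\big)\le1+\|\mathbf v\|^2-\kappa^{-2}|\scc|^2,
\]
so that $|\scc|\le\kappa$.

By Cauchy's estimate in $y$, $|\scc_d|\le\kappa^{d+1}\le C$ for $d\le n$. By Cauchy's estimate in $t$, the terms omitted from \eqref{eq:trunc} total at most $Cn^4(1+1/n)^{-Q}=o(1)$. Thus
\begin{equation}\label{eq:int}
\mathcal S_N-\mathcal S_{N'}=\frac1\pi\int_{-\pi/2}^{\pi/2}\sa(1,k)\,\sbb(1,k)\,\scc^{(n)}(k)\,dk+o(1),\qquad\scc^{(n)}(k)=\sum_{d\le n}\scc_d(1,k).
\end{equation}

\emph{Large $k$.} All $\gamma_j$ have the sign of $k$, so $\cosh\gamma\le\chi(\gamma)\le e^{|\gamma|}$ for the arguments in \eqref{eq:ab}. It follows that
\begin{equation}\label{eq:abbound}
|\sa(1,k)\,\sbb(1,k)|\le4e^{-2|\gamma^+|}\le4e^{-2R|k|}.
\end{equation}
At $t=1$, the function $\scc$ is bounded by one on $|y|<1$. The bound on the Lebesgue constants for Fourier series then gives $|\scc^{(n)}|\le C\log n$. So the range $|k|>R^{-1}\log^2R$ contributes $o(1)$ to \eqref{eq:int}.

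\emph{Small $k$.} Let $|k|\le R^{-1}\log^2R$. For a mirror, $0<\tau\le1$ and $|r|\le|k|$. Consider an excursion whose highest mirror is $h$. It crosses each pile $j<h$ exactly $2+2e_j$ times, for some $e_j\ge0$. The condition $d\le n$ reads
\[
\sum_{j<h}e_jL_j\le\sum_{j\ge h}L_j ,
\]
and the right-hand side is at most $2\ell\cdot2^{\lfloor(R^2-h)/\ell\rfloor}$. Hence $e_j=0$ for $j\le h-\ell'$, where
\[
\ell'=\ell\lceil\log_2(4\ell)\rceil=O(R/\log^3R).
\]
A reflection at a mirror $j<h$ forces $e_j\ge1$ if it sends the walk upward, and $e_{j-1}\ge1$ if it sends the walk downward. So all reflections occur at the mirrors $j\in(h-\ell',h]$.

The itinerary of an excursion is determined by the list of the mirrors at which it is reflected. This list has odd length $2q+1$ and contains $h$. For $q=0$ there is one itinerary. It satisfies $d\le n$ and has weight $r\tau^{2(h-1)}$. For $q\ge1$ there are at most $(2q+1)\ell'^{\,2q}$ permitted itineraries, each of weight at most $|r|^{2q+1}\tau^{2(h-1)}$ in modulus. Since $|r|\ell'\to0$, we obtain, uniformly in this range of $k$,
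\[
\scc^{(n)}(k)=(1+o(1))\;r\sum_{h=1}^{R^2}\tau^{2(h-1)} .
\]

Now put $k=\sigma/R$. We have $r=ik+O(k^3)$ and $\tau^2=1-3k^2+O(k^4)$. So $\scc^{(n)}/R$ is bounded by $2|\sigma|$ and converges to $i(1-e^{-3\sigma^2})/(3\sigma)$. The core is fixed, so $\gamma^\pm\to\sigma$. By \eqref{eq:ab}, $\sa\sbb\to i\sinh\sigma\cosh\sigma/\cosh^22\sigma$. The lemma follows from \eqref{eq:int}, \eqref{eq:abbound} and dominated convergence.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:div}}
\begin{proof}
Start with a core of two square rows. Given a core, perform one stage with $R$ larger than at all earlier stages, and so large that $\mathcal S_N-\mathcal S_{N'}<-c_*/2$. Replace the angles of the flat rows by a positive angle so small that this inequality persists. Take all the rows chosen so far as the next core, and repeat.

The resulting graph has infinitely many square rows on each side, so its rhombi tile the plane. Later stages do not change the sums $\mathcal S_N$ and $\mathcal S_{N'}$ of earlier ones, and $N'\to\infty$. Hence $\mathcal S_N$ is not a Cauchy sequence.

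The stage with parameter $R$ adds at most $\exp(CR\log^4R)$ non-square rows, with $C$ absolute. All of them lie at distance at least $R$ from the origin. The disc of radius $\rho$ therefore meets at most $\exp(C\rho\log^4\rho)$ lines, and it contains at most $\rho+1$ vertices of each. So $\log V(\rho)=O(\rho\log^4\rho)$.
\end{proof}

\end{document}
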